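# The geodesics of the earthquake metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thurston's earthquake metric measures the least total magnitude of a sequence of earthquakes between two hyperbolic surfaces. We determine which earthquakes an optimal path uses. In every Teichmüller space of finite type, a geodesic is at almost every time a Fenchel–Nielsen twist along a multicurve, and it uses either a single multicurve or infinitely many curves. Short twists are geodesics, no other earthquake segment is, and no geodesic can be reversed. For the once-punctured torus we solve the geodesic equation: a geodesic twists along every curve in an interval of slopes, in order, by an explicit function of the length of that curve. These results answer three questions of Huang, Ohshika, Pan and Papadopoulos. We also prove their conjecture that no mapping class group invariant metric has all left earthquakes as geodesics.

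*Keywords.* Teichmüller space, earthquakes, earthquake metric, Fenchel–Nielsen twists, Finsler geodesics, maximum principle.

*AMS classification.* 30F60, 32G15, 57K20, 49K15.

## 1. Introduction

A left earthquake deforms a hyperbolic surface by shearing it along a measured geodesic lamination. If the lamination is a weighted multicurve, the earthquake is a composition of commuting Fenchel–Nielsen twists. Multicurves have measure zero among laminations, so twists are exceptional among earthquakes. We show that they are nevertheless the only earthquakes from which optimal deformations are built.

Optimality refers to the *earthquake metric* $d_e$. Thurston [Th] showed that assigning the norm $\ell_\lambda(x)$ to the infinitesimal earthquake $\mathbf e_\lambda(x)$ defines an asymmetric Finsler structure on Teichmüller space. Huang, Ohshika, Pan and Papadopoulos [HOPP] developed the theory of this metric. They proved that $d_e(x,y)$ is the infimum of the *magnitude* $\sum\ell_{\lambda_i}(x_i)$ over finite sequences of earthquakes $x_{i+1}=E_{\lambda_i}(x_i)$ from $x$ to $y$. They also proved that long earthquakes are not geodesics, and that geodesics are $C^1$ when Teichmüller space has dimension two. No example of a geodesic was known, and they asked [HOPP, §1.4]:

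- whether a single geodesic segment can be described explicitly;
- whether short earthquakes can be geodesics;
- whether a geodesic traversed backwards can be a geodesic.

Throughout, $S$ is an oriented hyperbolic surface of finite type, possibly with cusps, whose Teichmüller space $\mathcal T$ is not a point. A *geodesic* is a map $x:[0,T]\to\mathcal T$ with $d_e(x(s),x(t))=t-s$ for $s\le t$. Small closed balls are compact [HOPP, Appendix A], so nearby points are joined by geodesics. A geodesic is Lipschitz, and at almost every time its velocity is $\mathbf e_{\lambda(t)}$ for a unique measured lamination $\lambda(t)$, its *direction*.

### 1.1. Geodesics are made of twists

Our main result is the following.

**Theorem 1.1** (twist structure). *The direction of every geodesic is a weighted multicurve at almost every time.*

We may therefore write $\lambda(t)=\sum a_\gamma(t)\gamma$, and the distance becomes a series indexed by simple closed curves:
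$$d_e(x(0),x(T))=\sum_\gamma\int_0^T a_\gamma(t)\,\ell_\gamma(x(t))\,dt .$$
We say that the geodesic *uses* $\gamma$ if the corresponding term is non-zero.

**Theorem 1.2** (dichotomy). *Either the curves used by a geodesic are pairwise disjoint, or there are infinitely many of them.*

**Corollary 1.3.** *A finite sequence of earthquakes can realise $d_e(x,y)$ only if all its laminations are supported on one multicurve. In particular, for fixed $x$ the infimum of the magnitude is not attained when $y$ lies outside a countable union of half-dimensional submanifolds.*

### 1.2. Earthquake paths and reversed paths

The next two theorems answer the three questions above on every surface.

**Theorem 1.4** (short earthquakes). *Let $x\in\mathcal T$ and $\lambda\ne0$. If $\lambda$ is a weighted multicurve, then $d_e(x,E_{t\lambda}(x))=t\,\ell_\lambda(x)$ for all small $t\ge0$. Otherwise, no non-trivial segment of the earthquake path along $\lambda$ is a reparametrised geodesic.*

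**Theorem 1.5** (irreversibility). *The reverse of a non-constant geodesic is never a reparametrised geodesic.*

### 1.3. The once-punctured torus

Here projective laminations form a circle of slopes $\theta$, and simple closed curves are the rational slopes. Orient the circle so that a left twist along a curve shortens the curves of slightly larger slope. Set
$$h(\ell)=2\log\coth\tfrac{\ell}{2},\qquad D(\ell)=h(\ell)-\ell h'(\ell)=2\log\coth\tfrac\ell2+\frac{2\ell}{\sinh\ell}.$$

**Definition 1.6** (staircase). A *staircase* is a unit speed $C^1$ path $x:[0,T]\to\mathcal T$ with the following properties.

- The slope $\theta(t)$ of its direction is non-decreasing, and is rational for almost every $t$.
- On each maximal interval, possibly degenerate, on which $\theta$ is the slope of a curve $\gamma$, the path twists along $\gamma$ by at most $D(\ell_\gamma)$. Equality holds unless the interval contains $0$ or $T$.

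Identify measured laminations with $\mathbb R^2/\pm1$, and let $f_x(\theta)$ be the length of $(1,\theta)$ on $x$. For a staircase with finite slopes, put $F(\theta(t))=f_{x(t)}(\theta(t))$. This is well defined, since an earthquake preserves the length of its own lamination.

**Theorem 1.7** (explicit geodesics). *Let $S$ be the once-punctured torus.*

1. *Every geodesic is a staircase.*
2. *For each compact $B\subset\mathcal T$, every sufficiently short staircase starting in $B$ is a geodesic, and is the only geodesic between its endpoints.*
3. *In the interior of its range of slopes, $F$ satisfies the scalar equation*
$$F''=\sum_{p/q}q\,(\ell h)'\big(qF(p/q)\big)\,\delta_{p/q},$$
*and the staircase is recovered from $F$ in Fenchel–Nielsen coordinates by formula (6.4) below.*

Thus the length of a geodesic is $\sum_\gamma\ell_\gamma D(\ell_\gamma)$, summed over an interval of slopes, with partial terms at the two ends. Each $\ell_\gamma$ is measured at the time when $\gamma$ is used. In particular, a twist by more than $D(\ell_\gamma)$ is never a geodesic.

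### 1.4. Metrics for which earthquakes are geodesics

It is conjectured in [HOPP, §8.1] that no mapping class group invariant asymmetric metric on $\mathcal T$ has all left earthquakes as geodesics. The case of flat tori is proved there. We prove the conjecture using only twists, and with no continuity assumption.

**Theorem 1.8.** *Let $d:\mathcal T\times\mathcal T\to[0,\infty)$ be mapping class group invariant and satisfy the triangle inequality. Suppose that $d(x,z)=d(x,y)+d(y,z)$ whenever $x,y,z$ lie in this order on a left twist path. Then $d=0$.*

### 1.5. Earlier work and method

Pontryagin's maximum principle attaches to a geodesic a field of unit vectors for the Thurston norm, which stretches the direction $\lambda(t)$ maximally. Thurston proved that a maximally stretched lamination is almost always a curve [Th, §10]. This says nothing about one given path, which might remain in the exceptional set. We cover that set by a zero-dimensional family of hypersurfaces, and show that a geodesic crosses each of them transversally.

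The polynomial count behind the dimension estimate is due to Birman and Series [BS], and its use for derivatives of lengths goes back to Thurston. Differentiating lengths through piecewise linear masses follows Bonahon [Bo]. The faces of the Thurston unit sphere are studied in [DLRT, BOP, OP]. The corners of the length norm of a punctured torus, which appear in §6.1, are studied in [MR, Hi].

We do not treat the existence of geodesics between distant points, and we leave the following open.

**Question 1.9.** Is every staircase, however long, a geodesic?

### Organisation of the paper

- In §2 we collect background and apply the maximum principle.
- In §3 we differentiate length functions with respect to the lamination. This is the technical core.
- In §4 we prove Theorems 1.1 and 1.2 and Corollary 1.3.
- In §5 we prove Theorems 1.4 and 1.5.
- In §6 we treat the once-punctured torus, and in §7 we prove Theorem 1.8.

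## 2. Background

### 2.1. The earthquake norm

Let $\mathcal{ML}$ be the space of compactly supported measured laminations, and let $\omega$ be the Weil–Petersson symplectic form. We use the following facts.

**(E1)** ([K2], [HOPP, §§3–4]) For each $x$, the map $\lambda\mapsto\mathbf e_\lambda(x)$ is a homeomorphism $\mathcal{ML}\to T_x\mathcal T$. The functions $\ell_\lambda$ and the fields $\mathbf e_\lambda$ are analytic, and all their derivatives are continuous in $(\lambda,x)$. The formula $\|\mathbf e_\lambda(x)\|_e=\ell_\lambda(x)$ defines an asymmetric norm.

**(E2)** ([W1], [K2]) We have $\omega(\cdot,\mathbf e_\lambda)=d\ell_\lambda$. The derivative $\mathbf e_\lambda\ell_\mu$ equals $\mathrm{Cos}(\lambda,\mu)$, the integral of the cosine of the angle from $\lambda$ to $\mu$ against the product of the transverse measures. In particular $|\mathbf e_\lambda\ell_\mu|\le i(\lambda,\mu)$.

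**(E3)** ([HOPP, Theorem 6.1]) If $i(\lambda,\mu)>0$, then $\|\mathbf e_\lambda+\mathbf e_\mu\|_e<\ell_\lambda+\ell_\mu$.

### 2.2. The maximum principle

Given a vector field $w(t)$ along a path $x(t)$, and a smooth function $\phi$ on $\mathcal T$, write
$$\langle\phi\rangle_t=\phi(x(t))-d\phi(w(t)).$$

**Proposition 2.1.** *Along every geodesic there is a Lipschitz field $w$ with the following properties.*

(a) *For every $t$ we have $\langle\ell_\mu\rangle_t\ge0$ for all $\mu$, with equality for some $\mu\neq0$.*

(b) *If $\langle\ell_\mu\rangle_t=\langle\ell_{\mu'}\rangle_t=0$, then $i(\mu,\mu')=0$.*

(c) *Almost every $t$ is* regular *in the following sense. We have $\langle\ell_{\lambda(t)}\rangle_t=0$, and for every smooth $\phi$ such that $\mathbf e_{\lambda(t)}\phi$ is a constant $c$,*
$$\tfrac{d}{ds}\big|_{s=t}\langle\phi\rangle_s=2c .$$

*Proof.* Consider the control system $\dot x=X_\lambda(x)$, where $X_\lambda=\mathbf e_\lambda/\ell_\lambda$ and $\lambda$ ranges over the compact space of projective laminations. The duration of a trajectory is its Finsler length. So a geodesic is a time-optimal trajectory, with control $\lambda(t)$ and $\ell_{\lambda(t)}(x(t))=1$.

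By (E1) the maximum principle applies [AS, Chapter 12]. It gives a non-zero Lipschitz covector $\xi(t)$ such that:

- $\dot\xi=-\xi\circ DX_{\lambda(t)}$ almost everywhere;
- $\max_\mu\xi(X_\mu)$ is independent of $t$;
- this maximum is attained at $\lambda(t)$ for almost every $t$.

The maximum is positive by (E1), and we scale it to be $1$. Define $w$ by $\xi=\omega(w,\cdot)$. Then $\xi(\mathbf e_\mu)=d\ell_\mu(w)$, which gives (a). Under the hypothesis of (b), we have $\|\mathbf e_\mu+\mathbf e_{\mu'}\|_e\ge\xi(\mathbf e_\mu+\mathbf e_{\mu'})=\ell_\mu+\ell_{\mu'}$, so (E3) applies.

Each $X_\lambda$ is the Hamiltonian field of $\log\ell_\lambda$, and so preserves $\omega$. Hence the equation for $\xi$ is equivalent to $\dot w=DX_{\lambda(t)}w$. Let $t$ be a time at which the equations for $x$ and $w$ and the maximum condition hold, and put $X=X_{\lambda(t)}$. The derivative of $\langle\phi\rangle$ at $t$ is $X\phi-d(X\phi)(w)$. If $X\phi=c/\ell_{\lambda(t)}$, this equals $c+c\,d\ell_{\lambda(t)}(w)=2c$. ∎

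By (a) and additivity, $\langle\ell_\nu\rangle_t=0$ at a regular time for every component $\nu$ of $\lambda(t)$.

## 3. Differentiating lengths with respect to the lamination

Call a set $\mathcal K\subset C^\infty(\mathcal T)$ *sparse* if for every compact $B\subset\mathcal T$ there are $a,A>0$ such that, for all $n$, the set $\mathcal K$ is covered by $O(n^A)$ sets of diameter $O(e^{-an})$ in $C^1(B)$. The goal of this section is the following.

**Proposition 3.1.** *There are countably many sparse sets $\mathcal K_1,\mathcal K_2,\dots$ with the following property. If $\lambda$ is not a weighted multicurve, then there are a component $\nu$ of $\lambda$ and measured laminations $\nu_s$, defined for $|s|$ small and with $\nu_0=\nu$, such that:*

(i) *the two-sided derivative $\chi=\frac{d}{ds}\big|_{s=0}\ell_{\nu_s}$ exists in $C^\infty_{\mathrm{loc}}(\mathcal T)$ and belongs to some $\mathcal K_j$;*

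(ii) *$\mathbf e_\lambda\chi$ is a non-zero constant on $\mathcal T$.*

We obtain $\nu_s$ by cutting $\nu$ along a suitable curve and regluing it with a shift.

### 3.1. Step 1: bands and chains

Let $\alpha$ be a simple closed curve, and let $\mu$ be a measured lamination all of whose leaves cross $\alpha$. Cutting along $\alpha$ breaks $\mu$ into finitely many families of parallel arcs. We call them *bands*, and denote their widths by $m_1,\dots,m_k>0$. On each side of $\alpha$, the widths of the band ends add up to $m=i(\alpha,\mu)$. Conversely, as in the construction of Dehn–Thurston coordinates [PH], positive widths with equal sums on the two sides and a gluing parameter $\sigma\in\mathbb R$ determine a measured lamination.

In the universal cover, transverse measure identifies each lift of $\alpha$ with $\mathbb R$. This line is tiled by band ends in two ways, once from each side. The division points are partial sums of the $m_j$ on one side, and $\sigma$ plus partial sums on the other. The origin of $\sigma$ depends on the choice of a first band on each side, and we can make this choice so that $|\sigma|<m$.

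A *chart* consists of $\alpha$, the isotopy classes of the bands, and such a choice. Its parameters are $(m_1,\dots,m_k,\sigma)$, with $|\sigma|<m$. There are countably many charts. In §§3.1–3.2 we fix one, and constants may depend on it.

A *chain* of length $|c|=n$ is a sequence $c=(\alpha_0,\dots,\alpha_n)$ of lifts of $\alpha$, taken up to deck transformations, in which consecutive lifts are joined by a band and $\alpha_j$ separates $\alpha_{j-1}$ from $\alpha_{j+1}$. Let $\mu[c]$ be the measure of the set of leaves crossing all the $\alpha_j$.

The $j$-th band identifies an interval of $\alpha_{j-1}$ with an interval of $\alpha_j$, and this identification extends to an isometry of the two lines. Transporting the bands to $\alpha_0$ gives intervals $I_j=[L_j,R_j]$, normalised so that $L_1=0$. Then
$$\mu[c]=|I_1\cap\dots\cap I_n|=\max\{0,\ \min_jR_j-\max_jL_j\}.\tag{3.1}$$
Call $c$ *admissible* if $\mu[c]>0$ for some $\mu$ in the chart.

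**Lemma 3.2.** *The number of admissible chains of length $n$ is bounded by a polynomial in $n$. For each of them, $\mu[c]$ is piecewise linear in $\sigma$ with slopes $O(n)$. As $\mu$ ranges over the chart, the family of right derivatives $(\partial_\sigma^+\mu[c])_{|c|\le n}$ takes polynomially many values.*

*Proof.* Since $|\sigma|<m$, two band ends which overlap on a lift of $\alpha$ are at most two periods apart in the two tilings. So for an admissible chain of length at most $n$, the $L_j$ and $R_j$ are linear forms in the parameters with integer coefficients of size $O(n)$. This gives the bound on the slopes.

There are polynomially many linear forms with such coefficients. They take polynomially many patterns of signs in $\{-,0,+\}$, since the dimension is fixed. By (3.1), the pattern at $\mu$ determines which admissible chains of length at most $n$ have positive mass, and it determines their right derivatives.

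Finally, for a given $\mu$ only $O(n)$ chains of length $n$ have positive mass. Indeed, the first return map to $\alpha$ acts on two circles, one for each direction of crossing. The first $n$ steps of an itinerary are constant between the $O(n)$ preimages of the division points. ∎

### 3.2. Step 2: a series for the length

For a chain $c$ and $x\in\mathcal T$, let $d_{ij}$ be the distance between $\alpha_i$ and $\alpha_j$, and put $\delta_{ij}=\log\sinh^2(d_{ij}/2)$. Define functions on $\mathcal T$ by
$$\rho_c=\delta_{02}-\delta_{01}\quad(|c|=2),\qquad \rho_c=\delta_{0,n}-\delta_{0,n-1}-\delta_{1,n}+\delta_{1,n-1}\quad(|c|=n\ge3).$$

**Lemma 3.3.** *For every compact $B\subset\mathcal T$ and every $l$, there are $a,C>0$ such that $\|\rho_c\|_{C^l(B)}\le Ce^{-a|c|}$ for all admissible $c$. For every $\mu$ in the chart,*
$$2\ell_\mu=\sum_{|c|\ge2}\mu[c]\,\rho_c.\tag{3.2}$$

*Proof.* Let $y_j$ and $z_j$ be the left and right endpoints of $\alpha_j$, as seen when travelling along the chain. Then
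$$e^{\delta_{ij}}=\frac{|y_i-y_j|\,|z_i-z_j|}{|y_i-z_i|\,|y_j-z_j|}.$$
For $n\ge3$ the denominators cancel in $\rho_c$. So $\rho_c=\log Y+\log Z$, where
$$Y=\frac{(y_0-y_n)(y_1-y_{n-1})}{(y_0-y_{n-1})(y_1-y_n)}$$
and $Z$ is the same cross-ratio of the $z_j$.

Fix $x_0\in\mathcal T$, and let $d_0>0$ be the least distance between distinct lifts of $\alpha$ at $x_0$. Normalise $\alpha_1$ and $\alpha_{n-1}$ to have endpoints $\pm1$ and $\pm e^d$, where $d\ge(n-2)d_0$. Then $|y_0|,|y_1|\le1$ and $|y_{n-1}|,|y_n|\ge e^d$. Hence $Y(x_0)=1+O(e^{-nd_0})$.

The $y_j$ are distinct fixed points of loxodromic elements. So $Y$ extends to a holomorphic function on quasi-Fuchsian space omitting $0$, $1$ and $\infty$. By the Schwarz lemma, on a compact complex neighbourhood of $B$ the values of $Y$ stay within a bounded distance of $Y(x_0)$ in the hyperbolic metric of $\mathbb C\setminus\{0,1\}$, and the bound is independent of $c$. Near the cusp at $1$, a bounded displacement changes $\log(1/|Y-1|)$ by a bounded factor. Thus $|Y-1|\le e^{-an}$ on this neighbourhood for large $n$, and the same holds for $Z$. Cauchy's estimates give the required bound for large $n$. Only finitely many admissible chains remain.

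For (3.2), put $A_n=\sum_{|c|=n}\mu[c]\,\delta_{0,n}$. The leaves of $\mu$ cross $\alpha$ at angles bounded below. So the length of a leaf segment from $\alpha_0$ to $\alpha_n$ is $\delta_{0,n}+O(1)$. Integrating, and counting both orientations of the leaves, gives $A_n=2n\ell_\mu+O(1)$.

The return map preserves the transverse measure. Hence the sum of the terms of (3.2) with $|c|\le n$ telescopes to $A_n-A_{n-1}$. These partial sums converge, because the chains of each length have total mass $2m$. Their limit must then be $2\ell_\mu$. ∎

By Lemmas 3.2 and 3.3 and dominated convergence, $\ell_\mu$ has one-sided derivatives in $\sigma$, in the topology of $C^\infty_{\mathrm{loc}}(\mathcal T)$:
$$\chi^\pm_\mu=\tfrac12\sum_c\partial_\sigma^\pm\mu[c]\,\rho_c.\tag{3.3}$$
The part of $\chi_\mu^+$ with $|c|\le n$ takes polynomially many values as $\mu$ varies, and the remainder is exponentially small. So the functions $\chi^+_\mu$ of one chart form a sparse set. These sets, one for each chart, are the $\mathcal K_j$.

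### 3.3. Step 3: choosing the curve

**Lemma 3.4.** *Let $\nu$ be a minimal component of $\lambda$ which is not a closed curve. There is a simple closed geodesic $\alpha$ which crosses $\nu$, is disjoint from $\lambda-\nu$, and has the following property. If two lifted leaves of $\nu$ cross a lift of $\alpha$ with no leaf between them, then they share an endpoint.*

*Proof.* The complement of $\nu$ has finitely many spikes. Add to the support of $\nu$ the tips of these spikes, chosen thin enough to miss $\lambda-\nu$. Foliate each tip by the geodesics running into it. Every sufficiently short arc transverse to $\nu$, with endpoints on $\nu$, lies in the resulting foliated set.

Take a leaf which bounds no complementary region. It is recurrent, so one of its segments begins and ends on such a short arc and crosses it in the same direction at both ends. Close up the segment along the arc, and tilt it inside a thin foliated rectangle. This gives a closed curve transverse to the foliation. Smooth each double point in the way that preserves transversality, and keep one component.

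We obtain a simple closed transversal. It crosses $\nu$ and misses $\lambda-\nu$, and each of its arcs in the complement of $\nu$ joins the two sides of a spike. It forms no bigon with $\nu$. So it is homotopic to a closed geodesic $\alpha$, whose lifts cross the same leaves in the same order. ∎

### 3.4. Step 4: proof of Proposition 3.1

Choose $\nu$ and $\alpha$ as in Lemma 3.4. By minimality every leaf of $\nu$ crosses $\alpha$, so $\nu$ lies in a chart. Let $\nu_s$ be obtained from $\nu$ by adding $s$ to $\sigma$.

*Proof of (i).* By (3.3), it suffices to show that each $\nu_s[c]$ is affine in $s$ near $0$. We claim that, for the parameters of $\nu$, no point $u\in I_1\cap\dots\cap I_n$ is an endpoint of two intervals $I_i$ and $I_j$ with $i<j$.

Suppose that $u$ is an endpoint of $I_i$, and transport it to $\alpha_i$. There it separates two bands arriving from the side of $\alpha_{i-1}$. So it corresponds to a gap of $\nu$ whose two boundary leaves come from different lifts of $\alpha$. These leaves have different backward endpoints, and by Lemma 3.4 they have the same forward endpoint.

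It follows that these two leaves, and all leaves close enough to them, cross the same next $n$ lifts of $\alpha$. Those leaves fill a neighbourhood of $u$ in the measure coordinate. Hence $u$ is interior to $I_{i+1},\dots,I_n$ in turn, which proves the claim.

If the closed intervals $I_j$ have empty intersection, then $\nu_s[c]=0$ for small $s$. Otherwise the claim shows that $\max L_j<\min R_j$, and that each extremum is attained by exactly one index. In both cases (3.1) is affine near $s=0$. Thus $\chi^+_\nu=\chi^-_\nu=\chi$.

*Proof of (ii).* The bands of $\nu$ and an annulus around $\alpha$ can be drawn disjoint from $\lambda-\nu$. So $i(\lambda-\nu,\nu_s)=0$, and by (E2),
$$\mathbf e_\lambda\chi=\lim_{s\to0^+}\frac{\mathrm{Cos}(\nu,\nu_s)}{s}.$$

Draw $\nu$ and $\nu_s$ parallel to each other in the bands. In the annulus, draw $\nu$ straight across and $\nu_s$ obliquely. Apart from a null set of pairs, a lifted leaf $g$ of $\nu$ and a lifted leaf $g'$ of $\nu_s$ meet only in lifts of the annulus. Orient them so that they cross such a lift in the same direction. Then $g'$ always crosses $g$ from the same side, say from right to left.

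If the two leaves have two lifts of the annulus in common, they cross them in the same order, so these orientations are consistent along the leaves. Two consecutive crossings cannot have the same sign. Hence $g$ and $g'$ cross at most once. Up to a null set, the crossing pairs of the geodesic laminations are therefore the crossing pairs of our drawing. Their total measure is $sm$, and they all have the same sign.

Fix $N$. Consider the crossing pairs which do not have the same $N$ lifts of $\alpha$ before and after the crossing. They occur within $O(Ns)$ of one of $O(N)$ points of $\alpha$, so they have measure $O(N^2s^2)$. For the other pairs, the angle between the oriented geodesics is bounded by a quantity tending to $0$ as $N\to\infty$. Consequently
$$\mathrm{Cos}(\nu,\nu_s)=\pm sm+o(s)$$
at every point of $\mathcal T$, with a sign depending only on the convention for $\sigma$. So $\mathbf e_\lambda\chi=\pm m$. ∎

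## 4. The twist structure of geodesics

### 4.1. Proof of Theorem 1.1

Let $E$ be the set of regular times at which $\lambda(t)$ is not a weighted multicurve. We show that $E$ has Hausdorff dimension zero. Let $B$ be a compact neighbourhood of the geodesic.

For $t\in E$, apply Proposition 3.1 to $\lambda(t)$, obtaining laminations $\nu_s$ and a function $\chi_t$. The function $s\mapsto\langle\ell_{\nu_s}\rangle_t$ is non-negative and vanishes at $s=0$. It is differentiable there, with derivative $\langle\chi_t\rangle_t$. Hence
$$\langle\chi_t\rangle_t=0.\tag{4.1}$$
By Propositions 2.1(c) and 3.1(ii), the function $t'\mapsto\langle\chi_t\rangle_{t'}$ has non-zero derivative at $t'=t$. So there is an integer $k$ such that
$$|\langle\chi_t\rangle_{t'}|\ge|t'-t|/k\qquad\text{whenever }|t'-t|\le1/k.\tag{4.2}$$

Let $E_{j,k}$ be the set of $t\in E$ for which $\chi_t\in\mathcal K_j$ and (4.2) holds. These countably many sets cover $E$. If $t,t'\in E_{j,k}$ and $|t-t'|\le1/k$, then (4.1) at $t'$ gives
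$$|t'-t|\le k\,|\langle\chi_t-\chi_{t'}\rangle_{t'}|\le Ck\,\|\chi_t-\chi_{t'}\|_{C^1(B)},$$
where $C$ depends only on the size of $w$. Since $\mathcal K_j$ is sparse, $E_{j,k}$ is covered for every $n$ by $O(n^A)$ intervals of length $O(e^{-an})$. It therefore has Hausdorff dimension zero, and so does $E$. ∎

### 4.2. Proofs of Theorem 1.2 and Corollary 1.3

Suppose that a geodesic uses only finitely many curves. For each of them, let $Z_\gamma$ be the closed set of times at which $\langle\ell_\gamma\rangle_t=0$. The weight $a_\gamma$ vanishes almost everywhere off $Z_\gamma$. By Proposition 2.1(b), the sets $Z_\gamma$ and $Z_{\gamma'}$ are disjoint whenever $\gamma$ crosses $\gamma'$.

We can therefore cut $[0,T]$ into finitely many intervals, on each of which only disjoint curves are used. Twists along disjoint curves commute and preserve each other's lengths. So we may replace the path by a finite sequence of twists along single curves $\gamma_1,\dots,\gamma_N$, with the same endpoints, the same length and the same set of curves.

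If two of these curves cross, choose a crossing pair $\gamma_i,\gamma_j$ with $j-i>0$ minimal. No curve strictly between them in the sequence crosses $\gamma_i$, so we may postpone the $i$-th twist until just before the $j$-th. The result is again a geodesic. For this new geodesic, the time between the two twists lies in $Z_{\gamma_i}\cap Z_{\gamma_j}$, a contradiction. This proves Theorem 1.2.

A finite sequence of earthquakes realising the distance is a geodesic when parametrised by magnitude. Its laminations are weighted multicurves by Theorem 1.1, and their curves are pairwise disjoint by Theorem 1.2. So $y$ lies in the orbit of $x$ under the twists along one of countably many pants decompositions. This proves Corollary 1.3. ∎

## 5. Earthquake paths and reversed paths

### 5.1. Short twists are geodesics

We construct a function which calibrates short twists, starting from Thurston's stretch maps [Th, §4].

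**Lemma 5.1.** *For every pants decomposition $P$ there is a continuous vector field $w_P$ on $\mathcal T$ such that $d\ell_\beta(w_P)=\ell_\beta$ for $\beta\in P$, and*
$$\ell_\mu-d\ell_\mu(w_P)\ge c\sum_{\beta\in P}i(\mu,\beta)\qquad\text{for all }\mu\in\mathcal{ML},$$
*where $c>0$ is locally uniform on $\mathcal T$.*

*Proof.* Complete $P$ to two finite maximal laminations $\Lambda^+$ and $\Lambda^-$, whose leaves spiral in opposite directions on each side of each curve of $P$. Let $w^\pm$ be the corresponding stretch vector fields. They are radial in shear coordinates, and hence continuous.

The stretch map at time $t$ is $e^t$-Lipschitz and multiplies lengths along the lamination by $e^t$. In a spike, it multiplies lengths by $e^t$ along the rays running into the spike, and it does not expand the orthogonal horocycles. So a unit vector making an angle $\vartheta$ with these rays has image of length at most $(e^{2t}\cos^2\vartheta+\sin^2\vartheta)^{1/2}$.

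Let $\mu\notin P$ be a simple closed geodesic. Its new length is at most the length of its image. Differentiating at $t=0$ gives
$$\ell_\mu-d\ell_\mu(w^\pm)\ge\int\sin^2\vartheta^\pm,$$
where the integral is over the part of $\mu$ lying in the spikes of $\Lambda^\pm$.

A collar of small width $\epsilon$ around $\beta\in P$ is covered by leaves and spikes. In the universal cover, the rays of $\Lambda^+$ and $\Lambda^-$ through a point of this collar tend to opposite ends of $\beta$. At distance between $\epsilon/2$ and $\epsilon$ from $\beta$, the angle between these rays is bounded away from $0$ and $\pi$. So $\sin^2\vartheta^++\sin^2\vartheta^-$ is bounded below there. The curve $\mu$ crosses this shell each time it crosses $\beta$. Thus $w_P=\frac12(w^++w^-)$ satisfies the inequality for curves, and by density for all $\mu$. ∎

*Proof of Theorem 1.4.* The second assertion follows from Theorem 1.1. For the first, let $\Gamma=\{\gamma_1,\dots,\gamma_k\}$ be the support of $\lambda$, and let $\mathcal W=\bigcap_i\ker d\ell_{\gamma_i}$.

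We first check that $\mathcal W$ is spanned by the vectors $\mathbf e_\beta$ with $i(\beta,\Gamma)=0$. Complete $\Gamma$ to a pants decomposition. A vector $v$ annihilated by all these $d\ell_\beta$ is a combination of twists along the pants curves. For each pants curve $\beta'\notin\Gamma$, some curve crosses $\beta'$, crosses no other pants curve, and has non-zero total cosine with $\beta'$; it suffices to twist a dual curve many times around $\beta'$. So $v$ is a combination of the $\mathbf e_{\gamma_i}$. Taking $\omega$-orthogonal complements proves the assertion.

Choose such curves $\beta_1,\dots,\beta_N$ whose twist vectors form a basis of $\mathcal W$ near $x$. Complete each $\Gamma\cup\{\beta_j\}$ to a pants decomposition $P_j$, and let $w$ be the average of the fields $w_{P_j}$. Near $x$ we have
$$d\ell_{\gamma_i}(w)=\ell_{\gamma_i},\qquad\ell_\mu-d\ell_\mu(w)\ge c\sum_j i(\mu,\beta_j).$$
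By (E2), every $w'=w+\sum b_j\mathbf e_{\beta_j}$ with $|b_j|\le c$ satisfies $d\ell_\mu(w')\le\ell_\mu$ for all $\mu$.

Take Fenchel–Nielsen coordinates in which $\mathbf e_{\gamma_i}=\partial/\partial\tau_i$ and $\tau_i(x)=0$. Let
$$\phi=\sum_{i=1}^k\ell_{\gamma_i}\tau_i+\phi_0,$$
where $\phi_0$ is a linear function of the coordinates other than $\tau_1,\dots,\tau_k$. Since $\omega(w,\mathbf e_{\gamma_i})=\ell_{\gamma_i}$, we can choose $\phi_0$ so that $d\phi=\omega(w,\cdot)$ at $x$.

Write $d\phi=\omega(w',\cdot)$. Then $d\ell_{\gamma_i}(w')=\mathbf e_{\gamma_i}\phi=\ell_{\gamma_i}$ everywhere. So $w'-w$ is a continuous section of $\mathcal W$ vanishing at $x$. Hence, on some neighbourhood $O$ of $x$,
$$d\phi(\mathbf e_\mu)=d\ell_\mu(w')\le\|\mathbf e_\mu\|_e\qquad\text{for all }\mu.$$
Every path in $O$ from $x$ to $E_{t\lambda}(x)$ therefore has length at least $\phi(E_{t\lambda}(x))-\phi(x)=t\ell_\lambda(x)$. Paths from $x$ which leave $O$ have length bounded below by a positive constant, so they are longer when $t$ is small. ∎

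### 5.2. Proof of Theorem 1.5

Suppose that a geodesic and its reverse both minimise. The two unit speed parameters are related by a bi-Lipschitz change of variable. By Theorem 1.1, at almost every time we have $\dot x=\mathbf e_{\lambda(t)}=-\mathbf e_{\mu(t)}$, where $\lambda(t)$ and $\mu(t)$ are weighted multicurves.

Choose a set $E$ of positive measure on which their supports are constant, and let $\mathcal C$ be the union of the two supports. For $t\in E$, (E2) gives
$$\sum_{\gamma\in\mathcal C}a_\gamma(t)\,d\ell_\gamma=0\ \text{ at }x(t),\qquad d\ell_\gamma(\dot x(t))=0\ \text{ for all }\gamma\in\mathcal C,$$
where $a_\gamma(t)>0$ is the sum of the weights of $\gamma$ in $\lambda(t)$ and $\mu(t)$. Shrink $E$ so that one subset $\mathcal B\subset\mathcal C$ indexes a basis of the span of the $d\ell_\gamma$ at every $x(t)$ with $t\in E$. Let $t_0$ be a non-isolated point of $E$, and put $v=\dot x(t_0)$.

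Near $x(t_0)$, define a smooth $1$-form $\zeta=\sum b_\gamma\,d\ell_\gamma$ as follows. For $\gamma\notin\mathcal B$, take $b_\gamma=a_\gamma(t_0)$. Choose the other coefficients so that $\zeta$ is Weil–Petersson orthogonal to $d\ell_\beta$ for every $\beta\in\mathcal B$. Then $b_\gamma(x(t_0))=a_\gamma(t_0)$ for all $\gamma$, and $\zeta$ vanishes at $x(t)$ for all $t\in E$ near $t_0$. Hence
$$0=(\nabla_v\zeta)(v)=\sum db_\gamma(v)\,d\ell_\gamma(v)+\sum a_\gamma(t_0)\,\mathrm{Hess}\,\ell_\gamma(v,v).$$
The first sum is zero. The second is positive, because the Weil–Petersson Hessian of a geodesic length function is positive definite [W2]. This is a contradiction. ∎

## 6. The once-punctured torus

The aim of this section is to prove Theorem 1.7. A rational slope is written $r=p/q$ in lowest terms, with $q>0$. The corresponding curve is $\gamma_r=(q,p)$, of length $qf_x(r)$. All arguments are local in the slope, so we may choose the basis of $\mathbb R^2$ to keep the slopes bounded.

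### 6.1. The length function

**Lemma 6.1.** *There are Fenchel–Nielsen coordinates $(\ell,\tau_r)$ for $\gamma_r$, with $\mathbf e_{\gamma_r}=\partial/\partial\tau_r$, such that*
$$f_x'(r^\pm)=q\,\big(\pm h(\ell)-\tau_r\big).\tag{6.1}$$
*Moreover,*
$$f_x''=\sum_r2q\,h(qf_x(r))\,\delta_r.\tag{6.2}$$
*On bounded intervals of slopes, the coefficients are absolutely summable in $C^l(B)$, for every $l$ and every compact $B\subset\mathcal T$.*

*Proof.* Let $\beta$ be the class of a curve with $\det(\gamma_r,\beta)=1$. For a suitable twist coordinate $\tau$, hyperbolic trigonometry [Bu, Chapter 3] gives
$$\cosh\tfrac12\ell_{n\gamma_r\pm\beta}=\coth\tfrac\ell2\,\cosh\tfrac12(n\ell\mp\tau).$$
The sign of $\tau$ is fixed by our orientation convention. So $\ell_{n\gamma_r\pm\beta}-n\ell\to h(\ell)\mp\tau$ as $n\to\infty$. These limits are the one-sided derivatives of length at $\gamma_r$ in the directions $\pm\beta$. Since $(0,1)=q\beta+k\gamma_r$ for some $k$, we obtain (6.1) with $\tau_r=\tau-k\ell/q$.

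Now apply (3.2) with $\alpha=(0,1)$. There is one band, and the gluing parameter is $\pm\theta$ up to an integer. By (3.1), each $\mu[c]$ is the positive part of a concave piecewise linear function of $\theta$, with rational breakpoints and slopes $O(|c|)$. So its second derivative is a sum of atoms at rationals, of total mass $O(|c|)$. By Lemmas 3.2 and 3.3, $f_x''$ is an absolutely convergent sum of atoms at rationals, with values in $C^l(B)$. Their sizes are given by (6.1). ∎

### 6.2. Geodesics are staircases

Distinct slopes cross. By Proposition 2.1, the non-negative function $u_t(\theta)=\langle\ell_{(1,\theta)}\rangle_t$ therefore has a single zero $\theta(t)$ on the circle of slopes, and this zero depends continuously on $t$. So the control is continuous, the pair $(x,w)$ is $C^1$, and every time is regular. By Theorem 1.1, $\theta(t)$ is rational for almost every $t$.

Fix a rational $r$, and put $\Phi^\pm(t)=u_t'(r^\pm)$. At any time with $\theta(t)=r$, we have $d\ell(w)=\ell$, where $\ell$ is the length of $\gamma_r$. So (6.1) and Proposition 2.1 give
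$$\Phi^-\le0\le\Phi^+,\qquad\Phi^+-\Phi^-=2qD(\ell),\qquad\dot\Phi^\pm=-2q/\ell.\tag{6.3}$$

If $\Phi^+(t_0)>0$, then by Lemma 6.1 the function $u_t$ is strictly increasing on a fixed interval to the right of $r$, for all $t$ near $t_0$. It has no zero there. Consequently, if $\theta(t_0)=r$ and $t_0$ is a limit of times with $\theta>r$, then $\Phi^+(t_0)=0$. In the same way, $\Phi^-(t_0)=0$ if $\theta(t_0)=r$ and $t_0$ is a limit of times with $\theta<r$.

Suppose that $\theta(t_1)>r>\theta(t_2)$ with $t_1<t_2$, and let $t_*=\sup\{t<t_2:\theta(t)>r\}$. Then $\Phi^+(t_*)=0$, so $\Phi^-(t_*)<0$, and hence $\theta\ge r$ just after $t_*$. By the choice of $t_*$, we have $\theta=r$ there. But then $\Phi^+$ becomes negative, contradicting (6.3). So $\theta$ is non-decreasing.

Let $[t_-,t_+]$ be a maximal interval on which $\theta=r$. By (6.3), $\Phi^+$ remains in $[0,2qD]$ and decreases at the rate $2q/\ell$. So $t_+-t_-\le\ell D(\ell)$. If $0<t_-$ and $t_+<T$, then $\Phi^-(t_-)=\Phi^+(t_+)=0$, and equality holds. The amount of twist is $(t_+-t_-)/\ell$. This proves part 1 of Theorem 1.7. ∎

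### 6.3. The scalar equation

Consider a staircase from $x$ to $y$ whose slopes fill $[a,b]$. Extend $F$ by $f_x$ to the left of $a$, and by $f_y$ to the right of $b$. Write the amount of twist along $\gamma_r$ as $c_rD(qF(r))$. Thus $c_r=1$ on $(a,b)$, $c_r=0$ off $[a,b]$, and $0\le c_r\le1$ at $a$ and $b$.

**Lemma 6.2.** *We have $F''=\sum_rq\,(2h-c_rD)(qF(r))\,\delta_r$. The step of the staircase along $\gamma_r$ is the segment*
$$\ell=qF(r),\qquad-\frac{F'(r^-)}q-h(\ell)\ \le\ \tau_r\ \le\ -\frac{F'(r^+)}q+h(\ell).\tag{6.4}$$

*Proof.* Extend $(x(t),\theta(t))$ beyond $[0,T]$ by keeping $x(t)$ fixed and letting $\theta(t)$ continue to increase. Put $g(t)=f'_{x(t)}(\theta(t)^+)$. By (6.2), $f_x'(\theta^+)$ is an absolutely convergent sum of smooth functions of $x$ multiplied by step functions of $\theta$. We may therefore differentiate $g$ term by term.

The measure $dg$ has an atom $2qh(qF(r))$ at the moment when $\theta$ reaches $r$. The rest of $dg$ is absolutely continuous and comes from the motion of $x(t)$. At almost every time in $[0,T]$ this motion is a twist along some $\gamma_r$, and by (6.1) it lowers $g$ by $q$ times the amount of twist. So $g$ changes by $q(2h-c_rD)$ in total at the slope $r$, and these changes account for all of $dg$.

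In the same way $d\big[f_{x(t)}(\theta(t))\big]=g\,d\theta$, because the motion of $x(t)$ preserves the length of its own direction. Hence $F'=g$ at irrational slopes, which gives the equation. Formula (6.4) is (6.1) at the two ends of the step. ∎

Since $2h-D=(\ell h)'$, part 3 of Theorem 1.7 follows. The steps are dense in the staircase, so $F$ determines the whole path.

### 6.4. Short staircases are geodesics

The endpoints of a short staircase are joined by a geodesic, which is another staircase and is no longer than the first. To prove part 2, it suffices to show that two short staircases with the same endpoints $x,y$ coincide.

Near $B$, a staircase needs a definite time to cross an interval of slopes of a given size, since that interval contains a rational of bounded denominator. So each of our two staircases has a small range of slopes. In local coordinates, both directions are then close to the direction of $y-x$. Hence all the slopes lie in the interior of one short interval $I$.

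Let $F_1,F_2$ and $c^1_r,c^2_r$ be the data of Lemma 6.2. The difference $G=F_1-F_2$ vanishes near the ends of $I$, and satisfies
$$G''=G\,V+N,\qquad N=\sum_rq\,(c_r^2-c_r^1)\,D(qF_2(r))\,\delta_r.$$
Here $V$ is an atomic measure given by the mean value theorem. Its mass $|V|(I)$ is bounded in terms of $B$, since $h$, $D$ and their derivatives decay exponentially. We may assume that $|I|\,|V|(I)<1$.

A non-zero solution of $J''=JV$ then has at most one zero in $I$, at which it changes sign. Indeed, two zeros would give
$$\sup|J'|\le|V|(I)\sup|J|\le|V|(I)\,|I|\sup|J'|,$$
and a double zero forces $J=0$ by the same estimate. Integration by parts gives $\int J\,dN=0$ for every solution $J$.

Each $c^i$ is the indicator function of an interval, with possibly fractional values at its ends. So $N$ changes sign at most once. Choose a solution $J$ with one zero, such that $JN\ge0$. Then $N$ is supported at this zero, and testing against a solution which does not vanish there gives $N=0$.

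Thus $c^1=c^2$. Moreover $G''=GV$, and $G$ vanishes on an interval, so $G=0$. By (6.4) the two staircases coincide. This completes the proof of Theorem 1.7. ∎

## 7. Metrics for which earthquakes are geodesics

*Proof of Theorem 1.8.* Let $T_\gamma(x)=E_{\ell_\gamma(x)\gamma}(x)$, which is the action of a Dehn twist. We begin with the observation of [HOPP, Lemma 8.1]. By additivity and invariance,
$$n\,d(x,T_\gamma x)=d(x,T_\gamma^nx)\le d(x,y)+n\,d(y,T_\gamma y)+d(y,x).$$
Letting $n\to\infty$ shows that $c_\gamma=d(x,T_\gamma x)$ is independent of $x$. It depends only on the topological type of $\gamma$, so $c=\max_\gamma c_\gamma$ is finite. By additivity,
$$d(x,E_{t\gamma}(x))\le c\qquad\text{for }0\le t\le\ell_\gamma(x).\tag{7.1}$$

Let $x,y\in\mathcal T$ and $N=\dim\mathcal T$. Choose curves $\gamma_1,\dots,\gamma_N$ whose twist vectors form a basis at $y$. Consider the points
$$z=E_{-t_1\gamma_1}\circ\dots\circ E_{-t_N\gamma_N}(y),$$
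where all the $t_i$ are small and positive, and negative times denote right twists. By the inverse function theorem they fill a non-empty open set $W$. By (7.1), $d(z,y)\le Nc$ for every $z\in W$.

By the earthquake theorem [K1], $\lambda\mapsto E_\lambda(x)$ is a homeomorphism from $\mathcal{ML}$ onto $\mathcal T$. So $E_\lambda(x)\in W$ for some $\lambda$ which is not a multiple of a curve. Approximate $\lambda$ by weighted curves $s_k\beta_k$. Then $\ell_{\beta_k}(x)\to\infty$ and $s_k\to0$. For large $k$, the point $z=E_{s_k\beta_k}(x)$ lies in $W$, and (7.1) gives $d(x,z)\le c$.

We conclude that $d(x,y)\le(N+1)c$ for all $x$ and $y$. Taking $y=T_\gamma^nx$ gives $nc_\gamma\le(N+1)c$ for all $n$. Hence $c=0$, and so $d=0$. ∎

## References

[AS] A. Agrachev and Yu. Sachkov, *Control theory from the geometric viewpoint*, Springer, 2004.

[BOP] A. Bar-Natan, K. Ohshika and A. Papadopoulos, Convex structures of the unit tangent spheres in Teichmüller space, preprint.

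[BS] J. Birman and C. Series, Geodesics with bounded intersection number on surfaces are sparsely distributed, *Topology* 24 (1985), 217–225.

[Bo] F. Bonahon, Geodesic laminations with transverse Hölder distributions, *Ann. Sci. École Norm. Sup.* 30 (1997), 205–240.

[Bu] P. Buser, *Geometry and spectra of compact Riemann surfaces*, Birkhäuser, 1992.

[DLRT] D. Dumas, A. Lenzhen, K. Rafi and J. Tao, Coarse and fine geometry of the Thurston metric, *Forum Math. Sigma* 8 (2020), e28.

[Hi] R. Hines, An infinite product on the Teichmüller space of the once-punctured torus, preprint, 2020.

[HOPP] Y. Huang, K. Ohshika, H. Pan and A. Papadopoulos, The earthquake metric on Teichmüller space, arXiv:2404.19515.

[K1] S. Kerckhoff, The Nielsen realization problem, *Ann. of Math.* 117 (1983), 235–265.

[K2] S. Kerckhoff, Earthquakes are analytic, *Comment. Math. Helv.* 60 (1985), 17–30.

[MR] G. McShane and I. Rivin, A norm on homology of surfaces and counting simple geodesics, *Internat. Math. Res. Notices* (1995), 61–69.

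[OP] K. Ohshika and A. Papadopoulos, The combinatorial structure of the unit tangent spheres and cotangent spheres of Teichmüller space with Thurston's Finsler metric, arXiv:2605.26777.

[PH] R. Penner and J. Harer, *Combinatorics of train tracks*, Ann. of Math. Studies 125, Princeton University Press, 1992.

[Th] W. Thurston, Minimal stretch maps between hyperbolic surfaces, arXiv:math/9801039.

[W1] S. Wolpert, The Fenchel–Nielsen deformation, *Ann. of Math.* 115 (1982), 501–528.

[W2] S. Wolpert, Geodesic length functions and the Nielsen problem, *J. Differential Geom.* 25 (1987), 275–296.
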